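\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{On the decomposition of ASH algebras into noncommutative CW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

A noncommutative CW (NCCW) complex, in the sense of [ELP], is a C*-algebra obtained from a finite dimensional algebra by attaching matrix cells in order of increasing dimension. By [ENST], unital subhomogeneous C*-algebras are locally approximated by members of a larger class of cell complexes. We prove that every separable approximately subhomogeneous (ASH) algebra is an inductive limit of NCCW complexes with injective connecting homomorphisms. For a unital system this is done without raising the dimension of the space of $k$-dimensional irreducible representations, for any $k$. For subhomogeneous algebras we obtain the noncommutative form of Freudenthal's expansion theorem, with optimal dimensions. The result strengthens the decomposition theorem of [NW] and the separable case of the approximation theorem of [ENST], and it extends the injectivity theorem of [Liu] from dimension one to all dimensions (see Corollary 4.3).

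\section{Introduction}

In [Fr], Freudenthal showed that a compact metric space $X$ of dimension at most $d$ is an inverse limit of finite polyhedra $K_i$ of dimension at most $d$, with surjective bonding maps. Thus $C(X)$ is the closure of an increasing union of subalgebras $C(K_i)$. Elliott, Gong and Li [EGL] proved the corresponding result for AH algebras: the base spaces can be made finite complexes and, at the same time, the connecting maps can be made injective. The two requirements work against each other. If one makes a system injective by passing to the images in the limit, the complexes are replaced by arbitrary closed subsets.

For ASH algebras, that is, inductive limits of subhomogeneous algebras, the role of polyhedra is played by the NCCW complexes of Eilers, Loring and Pedersen [ELP]. In [NW], Ng and Winter wrote every separable unital ASH algebra as a limit of recursive subhomogeneous algebras, whose base spaces are arbitrary finite dimensional compacta. In [ENST, Theorem B], Elliott, Niu, Santiago and Tikuisis proved that a unital subhomogeneous algebra is locally approximated by noncommutative cell complexes, with control of the dimension. They present this as a weakened form of Freudenthal's theorem. Their cells need not be attached in order of dimension, and their approximating subalgebras are not nested. Local approximation does not give an inductive limit decomposition in general, as Dadarlat and Eilers [DE] showed for homogeneous building blocks. For limits of one-dimensional NCCW complexes, Liu [Liu] proved that the connecting maps can be made injective.

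These results leave open whether an arbitrary separable ASH algebra is the closure of an increasing union of NCCW complexes. In this paper we show that it is (Theorem 4.1 and Corollary 4.3). We assume neither simplicity nor any regularity property, and we control the dimension of the cells separately for each matrix size.

Our building blocks are algebras of matrix functions on semialgebraic sets. We show that they are NCCW complexes with arbitrarily small cells, and that their relations are stable in algebras of bounded subhomogeneity degree. The second fact is an equivariant counterpart of the neighbourhood retract theorem of [ENST]. To obtain injectivity we use the device behind Freudenthal's irreducible maps: a cell which is not completely covered is pushed onto its boundary. We apply it to a whole open set of homomorphisms at once, with values in all later stages of the system. The resulting embeddings survive the perturbations needed in Elliott's intertwining argument.

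\section{Preliminaries And Definitions}

\subsection*{2.1} All C*-algebras are separable. Unless we say otherwise, algebras and homomorphisms are unital, and subalgebras contain the unit. An algebra $A$ is \emph{$n$-subhomogeneous} if its irreducible representations have dimension at most $n$, and \emph{subhomogeneous} if this holds for some $n$.

Let $R_k(A)$ be the space of homomorphisms $A\to M_k$, with the topology of pointwise convergence. It is compact and metrizable, and $U(k)$ acts on it by conjugation. The reducible representations form a closed invariant subset $\partial R_k(A)$. The orbit space of its complement is the locally compact metrizable space $\Prim_k(A)$. We put
\[
d_k(A)=\dim\Prim_k(A)\in\{-1,0,1,\dots,\infty\},
\]
where $\dim\emptyset=-1$. The \emph{topological dimension} of a subhomogeneous algebra $A$ is $\max_k d_k(A)$.

We use two standard facts, which do not require units.

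(D1) An irreducible representation of a subalgebra of $A$ is contained in the restriction of an irreducible representation of $A$ [Dix, 2.10.2]. In particular, subalgebras of $n$-subhomogeneous algebras are $n$-subhomogeneous.

(D2) Let $B$ be a C*-subalgebra of a subhomogeneous algebra $A$. If irreducible representations of $A$ remain irreducible on $B$, and inequivalent ones remain inequivalent, then $B=A$ [Dix, 11.1].

\subsection*{Definition 2.2} ([ELP]) An NCCW complex of dimension $0$ is a finite dimensional C*-algebra. An NCCW complex of dimension at most $d$ is a pullback
\[
\{(c,f)\in C'\oplus C(\Delta^d,F):\ \phi(c)=f|_{\partial\Delta^d}\}.
\]
Here $\Delta^d$ is the $d$-simplex, $C'$ is an NCCW complex of dimension at most $d-1$, $F$ is finite dimensional (possibly zero), and $\phi:C'\to C(\partial\Delta^d,F)$ is a homomorphism. Nonunital NCCW complexes are obtained by allowing nonunital $\phi$.

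Each summand $M_k$ of $F$ gives a \emph{$d$-cell of size $k$}. The summands of the initial algebra are the $0$-cells. The irreducible representations of an NCCW complex $C$ are the evaluations at interior points of its cells. By the countable sum theorem for dimension, $d_k(C)$ is the largest dimension of a cell of size $k$.

\subsection*{2.3} A family of continuous equivariant maps $f_k:R_k(A)\to M_k$, $1\le k\le l$, is \emph{compatible} if
\[
f_{j+k}(\pi\oplus\sigma)=f_j(\pi)\oplus f_k(\sigma)\qquad(j+k\le l).
\]
We use the same word for tuples of such maps. The next lemma is the usual description of a subhomogeneous algebra by equivariant functions (compare [Ni]).

\subsection*{Lemma 2.4} \emph{For every compatible family $(f_k)_{k\le l}$ there is $a\in A$ with $f_k(\pi)=\pi(a)$ for all $k\le l$ and $\pi\in R_k(A)$. In particular, the rule in 2.3 defines a continuous equivariant map on $\partial R_{l+1}(A)$. If $A$ is $l$-subhomogeneous, then $a$ is unique and $\|a\|=\sup_{k,\pi}\|f_k(\pi)\|$.}

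\subsection*{Proof} By induction on $l$, we may subtract an element of $A$ and assume that $f_k=0$ for $k<l$. Then $f_l$ belongs to the algebra $J$ of continuous equivariant maps $R_l(A)\to M_l$ which vanish on $\partial R_l(A)$.

Let $I$ be the common kernel of the representations of $A$ of dimension less than $l$, and let $J_0\subset J$ be its image. Since $A/I$ embeds in $\bigoplus_{k<l}C(R_k(A),M_k)$, no irreducible $\pi\in R_l(A)$ vanishes on $I$. These representations therefore remain irreducible on the ideal $I$, and inequivalent ones remain inequivalent. By (D1), every irreducible representation of $J$ is the evaluation at such a $\pi$. Hence $J_0=J$ by (D2), which gives $a$. The other assertions follow at once. \qed

\subsection*{2.5} Let $H_k^m$ be the space of $m$-tuples of self-adjoint $k\times k$ matrices. We call $k$ the \emph{size} of such a tuple. Tuples in any C*-algebra are normed by $\|x\|=\max_i\|x_i\|$. A tuple of matrices is \emph{irreducible} if it has no nontrivial invariant subspace. Every tuple is unitarily equivalent to a direct sum of irreducible ones, its \emph{constituents}.

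A \emph{matrix set} in $m$ variables is a disjoint union $X=\bigsqcup_{k\ge1}X_k$ of compact $U(k)$-invariant sets $X_k\subset H_k^m$ such that
\[
x\oplus y\in X\iff x\in X\text{ and }y\in X,
\]
and such that the irreducible members of $X$ have bounded size. If this size is at most $n$, we say that $X$ has \emph{degree} at most $n$. We call $X$ \emph{semialgebraic} if every $X_k$ is a semialgebraic set. The empty matrix set is allowed.

For a set $K$ of tuples, let $\langle K\rangle$ be the set of tuples all of whose constituents are equivalent to constituents of members of $K$. If $K$ is a compact subset of $\bigsqcup_{k\le n}H_k^m$, then $\langle K\rangle$ is a matrix set, and it is semialgebraic when $K$ is. Indeed, it consists of the conjugates of direct sums of tuples $v^*xv$, where $x\in K$ and $v$ is an isometry whose range is invariant under $x$. Since $Z=\langle Z_1\cup\dots\cup Z_n\rangle$ for a matrix set $Z$ of degree at most $n$, the same applies to $\langle Z\cup K\rangle$.

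\subsection*{2.6} Let $X$ be a matrix set of degree at most $n$. Let $C^*(X)$ be the subalgebra of $\bigoplus_{k\le n}C(X_k,M_k)$ generated by the unit and the coordinate tuple $z=(z_1,\dots,z_m)$. By (D1), its irreducible representations are the evaluations at irreducible members of $X$. Thus $\pi\mapsto\pi(z)$ identifies $R_k(C^*(X))$ with $X_k$ for every $k$. We write $c(x)$ for the value of $c\in C^*(X)$ at $x\in X$.

Let $b$ be a self-adjoint $m$-tuple in a subhomogeneous algebra $B$. Its \emph{spectrum} is the matrix set
\[
\Sp(b)=\{\pi(b):\ \pi\in R_k(C^*(1,b)),\ k\ge1\}.
\]
The following conditions are equivalent:
\begin{itemize}
\item $\Sp(b)\subset X$;
\item $\pi(b)\in X$ for every irreducible representation $\pi$ of $B$;
\item $z\mapsto b$ extends to a homomorphism $C^*(X)\to B$.
\end{itemize}
We denote this homomorphism by $c\mapsto c(b)$. It is injective if and only if $\Sp(b)=X$. For fixed $c$, the element $c(b)$ depends continuously on $b$, because $c$ is a limit of polynomials in $z$.

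\subsection*{2.7} Besides the Tarski--Seidenberg theorem, we use the following facts about semialgebraic sets; see [BCR, 2.8 and 9.2] and [vdD, Chapters 4 and 6].

(S1) A semialgebraic equivalence relation has a semialgebraic set of representatives.

(S2) Semialgebraic maps do not raise dimension, and those with finite fibres preserve it. If $\Sigma\neq\emptyset$, then $\dim(\overline\Sigma\setminus\Sigma)<\dim\Sigma$.

(S3) A compact semialgebraic set has a finite semialgebraic triangulation in which each of finitely many given semialgebraic subsets is a union of open simplices.

Let $Z\subset X$ be semialgebraic matrix sets. By (S1), the equivalence classes of irreducible tuples in $X\setminus Z$ have a semialgebraic set of representatives. We denote its dimension by $\dim(X,Z)$. By (S2), this does not depend on the choice. It equals $-1$ exactly when $X=Z$. In the same way we define $d_k(X)$, using the irreducible tuples in $X_k$.

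\subsection*{2.8} We also need two facts about equivariant maps.

(E1) Let $R$ be a compact metrizable $U(k)$-space. A continuous equivariant map from a closed invariant subset of $R$ into a closed ball about $0$ in $H_k^m$ extends equivariantly to $R$, with values in the same ball. (Extend it by Tietze's theorem and average over $U(k)$.)

(E2) A compact invariant semialgebraic set $K\subset H_k^m$ is an equivariant retract of an invariant neighbourhood.

Indeed, Jaworowski's theorem ([Ja]; see also [tD, 5.2]) gives this conclusion for any compact invariant subset of an orthogonal representation of a compact Lie group, provided that the fixed point sets of all closed subgroups are Euclidean neighbourhood retracts. Here each fixed point set is the intersection of $K$ with a linear subspace, so it is a finite polyhedron by (S3).

\section{Approximation and embedding lemmas}

Semialgebraic sets with compact group actions are known to have equivariant cell structures [PS]. We need a cell structure which also respects direct sums, and we construct it directly. We use the conventions $\partial\Delta^0=\emptyset$ and $\Int\Delta^0=\Delta^0$.

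\subsection*{Lemma 3.1} \emph{Let $Z\subsetneq X$ be semialgebraic matrix sets, let $d=\dim(X,Z)$, and let $\varepsilon>0$. There are a semialgebraic matrix set $X'$ with $Z\subset X'\subset X$ and $\dim(X',Z)<d$, and finitely many continuous semialgebraic maps $\chi_i:\Delta^d\to X_{k_i}$, with the following properties.}

(1) \emph{$\chi_i(\partial\Delta^d)\subset X'$.}

(2) \emph{For $t\in\Int\Delta^d$, the tuple $\chi_i(t)$ is irreducible and is not in $X'$. Every irreducible member of $X\setminus X'$ is equivalent to $\chi_i(t)$ for exactly one such pair $(i,t)$.}

(3) \emph{Each $\chi_i(\Delta^d)$ has diameter less than $\varepsilon$.}

(4) \emph{The map $c\mapsto(c|_{X'},(c\circ\chi_i)_i)$ is an isomorphism of $C^*(X)$ onto}
\[
P=\Big\{(c',(f_i))\in C^*(X')\oplus\bigoplus_iC(\Delta^d,M_{k_i}):\ f_i(t)=c'(\chi_i(t))\text{ for }t\in\partial\Delta^d\Big\}.
\]

\subsection*{Proof} Let $\Sigma$ be a semialgebraic set of representatives for the irreducible tuples in $X\setminus Z$. Its closure $\overline\Sigma$ is a compact subset of $X$ of dimension $d$. Let $T$ be the set of those $s\in\Sigma$ which are equivalent to a constituent of some $y\in\overline\Sigma\setminus\Sigma$. The set of such pairs $(y,s)$ is semialgebraic, and each $y$ occurs in finitely many of them. By (S2),
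\[
\dim T\le\dim(\overline\Sigma\setminus\Sigma)<d.
\]

Triangulate $\overline\Sigma$ so that $\Sigma$ and $T$ are unions of open simplices, and subdivide until all simplices have diameter less than $\varepsilon$. Let the maps $\chi_i$ parametrize the $d$-simplices, and let $L$ be the union of the simplices of lower dimension. For dimension reasons, every open $d$-simplex lies in $\Sigma\setminus T$. In particular $T\subset\Sigma\cap L$. Put $X'=\langle Z\cup L\rangle$.

Let $y\in L$. If $y\in\Sigma$, then $y$ is its own only constituent. If $y\notin\Sigma$, then each constituent of $y$ belongs to $Z$ or is equivalent to a point of $T$. So $\Sigma\cap L$ is a set of representatives for the irreducible members of $X'\setminus Z$. This proves $\dim(X',Z)<d$ and (2). Properties (1) and (3) hold by construction.

The map in (4) is injective, since by (2) every irreducible representation of $C^*(X)$ factors through it. The algebra $P$ is an extension of $C^*(X')$ by $\bigoplus_iC_0(\Int\Delta^d,M_{k_i})$. Its irreducible representations are therefore those of $C^*(X')$ and the evaluations at interior points. By (2), they restrict to irreducible representations of $C^*(X)$, and inequivalent ones remain inequivalent. By (D2), the map is onto. \qed

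\subsection*{Corollary 3.2} \emph{If $X$ is a nonempty semialgebraic matrix set, then $C^*(X)$ is an NCCW complex, and $d_k(C^*(X))=d_k(X)$ for all $k$. The kernel of any character of $C^*(X)$ is a possibly nonunital NCCW complex.}

\subsection*{Proof} Apply Lemma 3.1 to $(X,\emptyset)$, then to $(X',\emptyset)$, and so on. The dimensions decrease strictly, so (4) exhibits $C^*(X)$ as an NCCW complex. The images of the open cells of size $k$ form a semialgebraic set of representatives for the irreducible tuples in $X_k$. Hence $d_k(X)$ is the largest dimension of such a cell, which is $d_k(C^*(X))$.

A character is the evaluation at a point $x_0\in X_1$. Repeat the construction with $Z=\langle\{x_0\}\rangle$. The $0$-skeleton is then $\mathbb C\oplus F_0$, where the first summand corresponds to $x_0$. The kernel of the character is the iterated pullback obtained by starting from $F_0$ and restricting the attaching maps. \qed

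\subsection*{3.3} Keep the notation of Lemma 3.1. Let $I$ be a set of indices $i$. For each $i\in I$, let $D_i$ be an open ball whose closure lies in $\Int\Delta^d$; if $d=0$, let $D_i=\Delta^0$. Stretching radially from the centre of $D_i$ gives a continuous map $e_i:\Delta^d\to\Delta^d$ which fixes $\partial\Delta^d$ pointwise and maps $\Delta^d\setminus D_i$ into $\partial\Delta^d$. For $i\notin I$, let $e_i$ be the identity.

By (4), there is a self-adjoint tuple $h$ in $C^*(X)$ with
\[
h(x)=x\quad(x\in X'),\qquad h(\chi_i(t))=\chi_i(e_i(t))\quad(t\in\Delta^d).
\]
We call $h$ the \emph{collapse} determined by the balls $D_i$. Put $X''=\langle X'\cup\bigcup_{i\notin I}\chi_i(\Delta^d)\rangle$. Checking on irreducible tuples, we obtain:

(C1) $\|h-z\|<\varepsilon$;

(C2) $h(x)=x$ for $x\in X''$;

(C3) $h(x)\in X''$ whenever $x\in X$ has no constituent equivalent to a point of $\bigcup_{i\in I}\chi_i(D_i)$.

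\subsection*{Lemma 3.4} \emph{Let $X$ be a semialgebraic matrix set, let $n\ge1$ and let $\varepsilon>0$. There is $\delta>0$ with the following property. Suppose that $\phi:C^*(X)\to E$ is a homomorphism, $B\subset E$ is an $n$-subhomogeneous subalgebra, and $b$ is a self-adjoint tuple in $B$ with $\|b-\phi(z)\|<\delta$. Then there is a self-adjoint tuple $b'$ in $B$ with $\Sp(b')\subset X$ and $\|b'-b\|<\varepsilon$.}

\subsection*{Proof} For $k\le n$, let $r_k:N_k\to X_k$ be an equivariant neighbourhood retraction, as in (E2). By compactness and descending induction, choose $0<\varepsilon_0<\varepsilon_1<\dots<\varepsilon_n<\varepsilon$ such that
\[
\dist(x,X_k)\le2\varepsilon_{k-1}\quad\Longrightarrow\quad x\in N_k\ \text{ and }\ \|r_k(x)-x\|\le\varepsilon_k-\varepsilon_{k-1}.
\]
The distance to the empty set is taken to be infinite.

We claim that, if $\delta$ is small enough, the hypothesis implies
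\[
\dist(\pi(b),X_k)\le\varepsilon_0\qquad\text{for all }k\le n,\ \pi\in R_k(B).\tag{$*$}
\]
Otherwise there are examples $\phi_p,b_p,\pi_p$, with $k$ fixed and $\|b_p-\phi_p(z)\|\to0$, such that $\pi_p(b_p)$ converges to a point $x\notin X_k$. For every noncommutative polynomial $q$,
\[
\|q(x)\|\le\limsup_p\|q(b_p)\|=\limsup_p\|\phi_p(q(z))\|\le\|q(z)\|.
\]
So $z\mapsto x$ defines a representation of $C^*(X)$, and $x\in X_k$. This contradiction proves the claim.

We now construct a compatible family $f_k:R_k(B)\to X_k$, $k\le n$, with $\|f_k(\pi)-\pi(b)\|\le\varepsilon_k$. Suppose that $f_j$ has been defined for $j<k$. By Lemma 2.4, these maps determine a continuous equivariant map $f:\partial R_k(B)\to X_k$, and $\|f(\pi)-\pi(b)\|\le\varepsilon_{k-1}$. (For $k=1$ the domain is empty.) By (E1), extend $\pi\mapsto f(\pi)-\pi(b)$ to an equivariant map $u$ on $R_k(B)$ of norm at most $\varepsilon_{k-1}$. By $(*)$, the tuple $\pi(b)+u(\pi)$ is within $2\varepsilon_{k-1}$ of $X_k$. Put
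\[
f_k(\pi)=r_k\big(\pi(b)+u(\pi)\big).
\]
This map extends $f$ and satisfies the required estimate.

By Lemma 2.4, the family $(f_k)_{k\le n}$ comes from a self-adjoint tuple $b'$ in $B$, and $\|b'-b\|\le\varepsilon_n$. By 2.6, $\Sp(b')\subset X$. \qed

\medskip
The next lemma is a semialgebraic version of [ENST, Theorem B], with the dimension controlled in each size.

\subsection*{Lemma 3.5} \emph{Let $B$ be subhomogeneous, let $b$ be a self-adjoint $m$-tuple in $B$, and let $\varepsilon>0$. There are $m'\ge m$, a semialgebraic matrix set $X$ in $m'$ variables, and a self-adjoint $m'$-tuple $a$ in $B$ such that}
\[
\Sp(a)\subset X,\qquad\|a_i-b_i\|<\varepsilon\quad(i\le m),\qquad d_k(X)\le d_k(B)\quad(k\ge1).
\]

\subsection*{Proof} Let $B$ be $n$-subhomogeneous. For $l=0,1,\dots,n$ we construct the following data:
\begin{itemize}
\item a semialgebraic matrix set $X$ of degree at most $l$, in some number $m'\ge m$ of variables, with $d_k(X)\le d_k(B)$ for all $k$;
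\item a compatible family $f_k:R_k(B)\to X_k$, $k\le l$, whose \emph{error}
\[
\sup\{\|f_k(\pi)_i-\pi(b_i)\|:\ k\le l,\ \pi\in R_k(B),\ i\le m\}
\]
is less than $\varepsilon$.
\end{itemize}
For $l=n$, Lemma 2.4 then gives $a$. For $l=0$, take $X=\emptyset$ and $m'=m$, with error $0$.

Suppose that the data for $l-1$ are given, with error $\varepsilon_1$. Choose $\gamma>0$ with $\varepsilon_1+2\gamma<\varepsilon$. Write $R=R_l(B)$ and $\partial R=\partial R_l(B)$. The given family determines an equivariant map $f:\partial R\to X_l$. If $R=\partial R$, take $f_l=f$ and keep $X$. So assume that $d_l(B)\ge0$.

\emph{Step 1: extending $f$ without creating irreducible tuples of size less than $l$.} Apply (E1), coordinate by coordinate, to the difference between $f(\pi)$ and $(\pi(b),0)$. This gives an equivariant extension $\tilde f:R\to H_l^{m'}$ of $f$ with error at most $\varepsilon_1$. Let $r$ be an equivariant neighbourhood retraction onto $X_l$. Choose an invariant open set $V\supset\partial R$ on which $r\tilde f$ is defined and $\|r\tilde f-\tilde f\|<\gamma$; take $V=\emptyset$ if $\partial R=\emptyset$. Choose an invariant continuous function $\lambda:R\to[0,2]$ which vanishes near $\partial R$ and equals $2$ outside $V$. Put
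\[
x(\pi)=\tilde f(\pi)+\min\{1,2-\lambda(\pi)\}\big(r\tilde f(\pi)-\tilde f(\pi)\big)
\]
on $V$, and $x(\pi)=\tilde f(\pi)$ outside $V$. Then $x$ is a continuous equivariant extension of $f$, it is within $\gamma$ of $\tilde f$, and $x(\pi)\in X_l$ whenever $\lambda(\pi)\le1$. Let $M=\max_\pi\|x(\pi)\|$.

The support $K$ of $\lambda$ is a compact set of irreducible representations. Irreducibility of a tuple is an open condition. So there is a self-adjoint $s$-tuple $w$ in $B$, for some $s$, such that $\pi(w)$ is irreducible for all $\pi\in K$. Cover $\{\pi(w):\pi\in K\}$ by finitely many closed balls consisting of irreducible tuples, and let $W$ be the union of their conjugates. Then $W$ is a compact invariant semialgebraic set of irreducible tuples.

Let $X^0=\{(y,0):y\in X\}$, a matrix set in $m'+s$ variables, and put
\[
\Omega=\{(y,\tau v):y\in X_l,\ 0\le\tau\le1,\ v\in W\}\ \cup\ \{(y,v):y\in H_l^{m'},\ \|y\|\le M,\ v\in W\}.
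\]
This set is compact and semialgebraic. Each of its members is irreducible or belongs to $X^0$. Hence $Y=\langle X^0\cup\Omega\rangle$ is a semialgebraic matrix set, and all irreducible members of $Y\setminus X^0$ have size $l$. The formula
\[
F(\pi)=\big(x(\pi),\ \min\{1,\lambda(\pi)\}\,\pi(w)\big)
\]
defines a continuous equivariant map $F:R\to Y_l$. It equals $(f,0)$ on $\partial R$, and its error is at most $\varepsilon_1+\gamma$.

\emph{Step 2: lowering the dimension.} Suppose that $d=\dim(Y,X^0)=d_l(Y)$ is larger than $d_l(B)$. Apply Lemma 3.1 to $(Y,X^0)$, obtaining $Y'$ and cells of diameter less than a number $\mu>0$. All these cells have size $l$.

Fix one cell $\chi$, and let $O$ be the set of conjugates of points of $\chi(\Int\Delta^d)$. Its complement in $Y_l$ is the union of $Y'_l$ and the conjugates of the other closed cells, so $O$ is open in $Y_l$. The map
\[
PU(l)\times\Delta^d\to Y_l,\qquad(u,t)\mapsto u\chi(t)u^*,
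\]
is closed. The preimage of $O$ is $PU(l)\times\Int\Delta^d$, and the map is injective there by (2) and Schur's lemma. It is therefore a homeomorphism over $O$. So on the open set $F^{-1}(O)\subset R\setminus\partial R$ we can write
\[
F(\pi)=u(\pi)\chi(t(\pi))u(\pi)^*,
\]
with $u$ and $t$ continuous, $u$ equivariant and $t$ invariant. We regard $t$ as a map on an open subset of $\Prim_l(B)$.

Let $D$ be an open ball with $\overline D\subset\Int\Delta^d$. The set $t^{-1}(\overline D)$ is compact and has dimension at most $d_l(B)\le d-1$. On such a space, every map from a closed subset into $S^{d-1}$ extends [HW, Chapter VI]. Thus the restriction of $t$ to $t^{-1}(\partial D)$ extends to a map $t^{-1}(\overline D)\to\partial D$. Let $t'$ be this map on $t^{-1}(\overline D)$, and let $t'=t$ elsewhere. Replace $t$ by $t'$ in the formula for $F$. This changes $F$ only on a compact subset of $F^{-1}(O)$.

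Do this for every cell. We obtain a continuous equivariant map $F':R\to Y_l$ which misses the conjugates of all the sets $\chi(D)$. Let $h$ be the collapse determined by these balls. By (C1)--(C3), the map $h\circ F'$ takes values in $Y'_l$, agrees with $F$ on $\partial R$, and is within $2\mu$ of $F$.

Replace $(Y,F)$ by $(Y',h\circ F')$ and repeat. After at most $d$ rounds we have $d_l(Y)\le d_l(B)$. If $\mu$ is small enough in each round, the total change in $F$ is less than $\gamma$. The set $Y$ has degree at most $l$, and $d_k(Y)=d_k(X)$ for $k<l$. So $Y$, the maps $(f_k,0)$ for $k<l$, and $F$ are the data for $l$. \qed

\medskip
Now let $A_1\subset A_2\subset\cdots$ be subhomogeneous subalgebras of a nonzero C*-algebra $A$, and let $\cA=\bigcup_jA_j$. For a matrix set $X$, let $X(\cA)$ be the set of self-adjoint tuples $b$ in $\cA$ with $\Sp(b)\subset X$, with the norm topology. An arbitrarily small perturbation of an embedding $C^*(X)\to\cA$ may have a kernel. The following lemma overcomes this difficulty.

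\subsection*{Lemma 3.6} \emph{Let $X$ be a semialgebraic matrix set, let $a\in X(\cA)$ and let $\varepsilon>0$. There are a semialgebraic matrix set $Z\subset X$, a self-adjoint tuple $g$ in $C^*(X)$, and a nonempty open set $\cU\subset X(\cA)$ such that}
\[
\Sp(g(b))=Z\quad\text{and}\quad\|g(b)-a\|<\varepsilon\qquad\text{for all }b\in\cU.
\]

\subsection*{Proof} Let $N=\dim(X,\emptyset)$ and $\mu=\varepsilon/(N+2)$. We consider quadruples $(Y,Z,g,\cU)$, where $Z\subset Y\subset X$ are semialgebraic matrix sets, $g$ is a self-adjoint tuple in $C^*(X)$, the set $\cU\subset X(\cA)$ is open and nonempty, and
\[
Z\subset\Sp(g(b))\subset Y\qquad\text{for all }b\in\cU.\tag{$**$}
\]
We start with $Y=X$, $Z=\emptyset$, $g=z$ and $\cU=\{b\in X(\cA):\|b-a\|<\mu\}$. Given a quadruple with $Z\ne Y$, we shall find another one, $(Y^+,Z^+,g^+,\cU^+)$, such that
\[
\dim(Y^+,Z^+)<\dim(Y,Z),\qquad\cU^+\subset\cU,\qquad\|g^+(b)-g(b)\|<\mu\quad(b\in\cU^+).
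\]
After at most $N+1$ such steps we have $Y=Z$, and the lemma follows.

Apply Lemma 3.1 to $(Y,Z)$, obtaining $Y'$ and cells $\chi_i:\Delta^d\to Y$ of diameter less than $\mu$. We examine the cells one at a time, shrinking $\cU$ as we go.

If $\chi_i(\Int\Delta^d)\subset\Sp(g(b))$ for every $b$ in the current set $\cU$, we say that the cell is \emph{kept}, and we leave $\cU$ unchanged.

Otherwise there are $b_0\in\cU$ and $t_0\in\Int\Delta^d$ with $\chi_i(t_0)\notin\Sp(g(b_0))$. This spectrum is closed in each size. So there is a continuous function $\kappa:\Delta^d\to[0,1]$ which equals $1$ on a ball $D_i$ about $t_0$ as in 3.3, and which vanishes on $\partial\Delta^d$ and on $\chi_i^{-1}(\Sp(g(b_0)))$. By Lemma 3.1(4), there is $c\in C^*(Y)$ which equals $\kappa\cdot1_{k_i}$ on this cell and vanishes on $Y'$ and on the other cells. Then $c(g(b_0))=0$. Replace $\cU$ by
\[
\{b\in\cU:\ \|c(g(b))\|<1\}.
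\]
This set is open and contains $b_0$. For every $b$ in it, $\Sp(g(b))$ is disjoint from $\chi_i(D_i)$.

Shrinking $\cU$ does not affect the conclusions reached for earlier cells. Let $\cU^+$ be the final open set, and let $h$ be the collapse determined by the balls $D_i$ in the cells which were not kept. Let $K$ be the union of the sets $\chi_i(\Delta^d)$ over the kept cells, and put
\[
Y^+=\langle Y'\cup K\rangle,\qquad Z^+=\langle Z\cup K\rangle.
\]
Every irreducible member of $Y^+\setminus Z^+$ lies in $Y'\setminus Z$, so $\dim(Y^+,Z^+)<d$.

To define $g^+$, consider the homomorphism $\rho$ from $C^*(X)$ into the algebra of bounded functions $\cU^+\to A$ given by $\rho(c)(b)=c(b)$. By $(**)$, the assignment $z\mapsto\rho(g)$ defines a homomorphism $C^*(Y)\to\rho(C^*(X))$. Lift the image of $h$ to a self-adjoint tuple $g^+$ in $C^*(X)$. Then
\[
g^+(b)=h(g(b))\qquad(b\in\cU^+),
\]
and $\|g^+(b)-g(b)\|<\mu$ by (C1).

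It remains to check $(**)$ for the new quadruple. Let $b\in\cU^+$. A representation of $C^*(1,g(b))$ which sends $g(b)$ to $x$ sends $g^+(b)$ to $h(x)$. For every $x\in\Sp(g(b))$ we have $h(x)\in Y^+$, by (C3). Hence $\Sp(g^+(b))\subset Y^+$. On the other hand, $\Sp(g(b))$ contains $Z$ and the interiors of the kept cells. Being a matrix set, it contains $Z^+$. By (C2), $h(x)=x$ for $x\in Z^+$. Hence $Z^+\subset\Sp(g^+(b))$. \qed

\section{Main Theorems}

\subsection*{Theorem 4.1} \emph{Let $A=\varinjlim A_j$ be a nonzero inductive limit of separable unital subhomogeneous C*-algebras, with unital connecting maps. Then $A\cong\varinjlim(C_i,\theta_i)$, where the $C_i$ are unital NCCW complexes and the $\theta_i:C_i\to C_{i+1}$ are unital and injective. Moreover, there are indices $j_1<j_2<\cdots$ such that}
\[
d_k(C_i)\le d_k(A_{j_i})\qquad\text{for all }i\text{ and }k.
\]

\subsection*{Proof} Passing to a quotient replaces each $\Prim_k$ by a closed subset. So we may replace the $A_j$ by their images, and assume that they form an increasing sequence of subalgebras with dense union $\cA$. Let $y_1,y_2,\dots$ be a dense sequence in the self-adjoint part of $\cA$.

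We shall construct indices $j_i$, semialgebraic matrix sets $Z^i\subset X^i$ with $d_k(X^i)\le d_k(A_{j_i})$ for all $k$, self-adjoint tuples $g^i$ in $C^*(X^i)$, open sets $\cU_i\subset X^i(\cA)$ and points $b^i\in\cU_i$, such that
\[
\Sp(g^i(b))=Z^i\qquad(b\in\cU_i).
\]
We put $C_i=C^*(Z^i)$ and define $\iota_i:C_i\to A$ by $\iota_i(c)=c(g^i(b^i))$. By 2.6, $\iota_i$ is injective. We also construct injective homomorphisms $\theta_i:C_i\to C_{i+1}$ and finite sets $G_i\subset C_i$ such that:

(a) $G_i$ contains the coordinates of $C_i$, and $\theta_i(G_i)\subset G_{i+1}$;

(b) each of $y_1,\dots,y_i$ is within $2^{-i}$ of $\iota_i(G_i)$;

(c) $\|\iota_{i+1}\theta_i(c)-\iota_i(c)\|<2^{-i}$ for $c\in G_i$.

To start, choose $j_1$ with $y_1\in A_{j_1}$. Apply Lemma 3.5 to $y_1\in A_{j_1}$, and then Lemma 3.6, both with tolerance $1/4$. Choose any $b^1\in\cU_1$, and let $G_1$ be the set of coordinates.

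Suppose that stage $i$ has been constructed. Choose $\eta>0$ so that every $b\in X^i(\cA)$ with $\|b-b^i\|<2\eta$ belongs to $\cU_i$ and satisfies
\[
\|c(g^i(b))-\iota_i(c)\|<2^{-i}\qquad(c\in G_i).
\]
Choose $j_{i+1}>j_i$ so that $A_{j_{i+1}}$ contains $b^i$ and $y_1,\dots,y_{i+1}$. This algebra is $n$-subhomogeneous for some $n$. Let $\delta<\min\{\eta,2^{-i-1}\}$ be given by Lemma 3.4 for $X^i$, $n$ and $\eta$.

Apply Lemma 3.5 to the tuple $(b^i,y_1,\dots,y_{i+1})$ in $A_{j_{i+1}}$, and then Lemma 3.6, both with tolerance $\delta/2$. This gives $X^{i+1}$, $Z^{i+1}$, $g^{i+1}$ and $\cU_{i+1}$. Choose $b^{i+1}\in\cU_{i+1}$. The initial coordinates of $g^{i+1}(b^{i+1})$ are then within $\delta$ of $(b^i,y_1,\dots,y_{i+1})$.

Let $B=\iota_{i+1}(C_{i+1})$. It is contained in $C^*(1,b^{i+1})$, and hence in $\cA$. Although $b^{i+1}$ may lie in a much later stage of the system, $B$ is $n$-subhomogeneous, because $Z^{i+1}\subset X^{i+1}$ has degree at most $n$. Also, $B$ contains a self-adjoint tuple within $\delta$ of $b^i$. By Lemma 3.4, it contains a self-adjoint tuple $b'$ with
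\[
\Sp(b')\subset X^i,\qquad\|b'-b^i\|<\eta+\delta<2\eta.
\]
Thus $b'\in\cU_i$, and the tuple $g^i(b')$ in $B$ has spectrum exactly $Z^i$. Therefore
\[
\theta_i(c)=\iota_{i+1}^{-1}\big(c(g^i(b'))\big)
\]
defines an injective homomorphism $C_i\to C_{i+1}$, and (c) holds by the choice of $\eta$. Let $G_{i+1}$ consist of $\theta_i(G_i)$ and the coordinates of $C_{i+1}$. Then (a) and (b) hold, and the induction is complete.

For $p>i$, write $\theta_{i,p}=\theta_{p-1}\circ\dots\circ\theta_i$. By (a) and (c), the sequence $(\iota_p\theta_{i,p}(c))_p$ is Cauchy for $c\in G_i$, and hence for all $c\in C_i$. Its limit defines a homomorphism $\psi_i:C_i\to A$, and $\psi_{i+1}\theta_i=\psi_i$. Each $\psi_i$ is isometric, being a pointwise limit of isometries. So we obtain an isometric homomorphism $\psi:\varinjlim(C_i,\theta_i)\to A$.

For $c\in G_i$ we have $\|\psi_i(c)-\iota_i(c)\|\le2^{1-i}$. By (b), each $y_q$ is within $3\cdot2^{-i}$ of the range of $\psi$, for every $i\ge q$. Hence $\psi$ is onto.

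Finally, by Corollary 3.2, $C_i$ is an NCCW complex, and
\[
d_k(C_i)=d_k(Z^i)\le d_k(X^i)\le d_k(A_{j_i}).
\]
This completes the proof. \qed

\subsection*{Theorem 4.2} \emph{Let $A$ be a nonzero separable unital subhomogeneous C*-algebra, and let $e_k\in\{-1,0,1,\dots,\infty\}$ for $k\ge1$. The following are equivalent.}

(1) \emph{$\dim\Prim_k(A)\le e_k$ for every $k$.}

(2) \emph{$A$ is the closure of an increasing union of unital subalgebras $C_i$, each of which is an NCCW complex whose cells of size $k$ have dimension at most $e_k$, for every $k$.}

\subsection*{Proof} To see that (1) implies (2), apply Theorem 4.1 to the constant system.

Assume (2), and let $K$ be a compact invariant subset of $R_k(A)\setminus\partial R_k(A)$. As in the proof of Lemma 3.5, there is a self-adjoint tuple $w$ in $A$ such that $\pi(w)$ is irreducible for all $\pi\in K$. The same holds for all tuples close to $w$. So for large $i$, every $\pi\in K$ is irreducible on $C_i$. Let $K_i\subset\Prim_k(C_i)$ be the image of $K$. The compact sets $K_i$ form an inverse system under restriction, and $\dim K_i\le e_k$.

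The natural map $K/U(k)\to\varprojlim K_i$ is continuous, and it is onto by compactness. It is also injective: for inequivalent $\pi,\sigma\in K$, the traces $\operatorname{Tr}\circ\pi$ and $\operatorname{Tr}\circ\sigma$ are different, so they differ on some $C_i$. Hence $K/U(k)\cong\varprojlim K_i$ has dimension at most $e_k$. Since $\Prim_k(A)$ is a countable union of such compact sets, (1) follows. \qed

\subsection*{Corollary 4.3} (A) \emph{Every separable ASH algebra, unital or not, is an inductive limit of possibly nonunital NCCW complexes with injective connecting homomorphisms. If it is an inductive limit of separable subhomogeneous algebras of topological dimension at most $d$, where $d\ge0$, then the complexes can be chosen of dimension at most $d$.}

(B) \emph{Suppose that the system in Theorem 4.1 has slow dimension growth, in the sense that}
\[
\lim_{j\to\infty}\ \sup_k\frac{d_k(A_j)}{k}=0.
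\]
\emph{Then $A$ is the limit of an injective system of NCCW complexes in which the largest ratio of the dimension of a cell to its size tends to zero.}

(C) ([Liu]) \emph{An inductive limit of one-dimensional NCCW complexes is also the limit of an injective system of NCCW complexes of dimension at most one.}

\subsection*{Proof} (A) Write $A=\varinjlim A_j$, where the algebras and the maps need not be unital. Adjoining a new unit gives a unital system with limit $A^+=\varinjlim A_j^+$. We have $d_1(A_j^+)=\max\{d_1(A_j),0\}$, and $d_k(A_j^+)=d_k(A_j)$ for $k\ge2$.

By the proof of Theorem 4.1, $A^+$ is the closure of an increasing union of subalgebras $C_i\cong C^*(Z^i)$, where the $Z^i$ are semialgebraic and satisfy the dimension bounds of that theorem. The algebras $C_i\cap A$ increase and have dense union in $A$. Each of them is the kernel of a character of $C_i$, so it is an NCCW complex by Corollary 3.2. Its cells have dimension at most $\max_kd_k(C_i)$.

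(B) This follows from Theorem 4.1 and the description of $d_k(C_i)$ in Definition 2.2.

(C) This is the case $d=1$ of (A). \qed

\end{document}
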